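# DELIBERATE PARAMETER MISMATCH, GLOBAL CHAOS SYNCHRONIZATION AND MULTI-INPUT LASER LOGIC GATES WITH GUARANTEED SPEED

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We prove that two optoelectronically coupled semiconductor lasers form an error-free reconfigurable logic cell if the slave is overdamped and its mismatch with the master is compensated in the coupling. The proof covers the nonlinear rate equations, any number of variable delays, every input stream and bounded noise. The cell evaluates any threshold or exact-threshold function in one clock period, which is logarithmic in the total input weight and independent of the delays. Within the model, every clock rate is attainable with a suitable slave, and the period scales optimally with the detector resolution.

Key words: chaos synchronization; parameter mismatches; semiconductor lasers; threshold logic; variable time delays; gain compression.

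PACS number(s): 42.55.Px, 42.65.Sf, 05.45.Xt, 05.45.Gg

## I. INTRODUCTION

A nonlinear system can be switched between logic functions by changing a parameter, which is the basis of chaos computing [1]. Murali and Sinha [2] showed with electronic circuits that the synchronization error of a drive–response pair can serve as the logic output. A NOR gate based on synchronized lasers was proposed in [3]. The work closest to ours is that of Shahverdiev [4], who used lasers with two optoelectronic feedback delays. There the inputs set the bias of the master, and the bias of the slave selects NOR, XOR or AND. A speed of 1–5 GHz was estimated from simulations.

Since then, further gates have been simulated in synchronized lasers [5] and realized with a chaotic fiber laser [6]. The six basic two-input gates have been obtained in chaotic surface-emitting lasers, for which picosecond-scale responses are also reported numerically [7]. They have been obtained as well by noise-aided synchronization [8] and in map lattices [9]. An iterated electronic circuit combined with digital AND gates can produce all Boolean functions [10].

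However, the laser schemes have been tested only on particular trajectories and input sequences. To our knowledge, none has a proof that it works, or a switching time valid in the worst case. This matters for a chaotic carrier, since a rare burst of desynchronization is a logic error. Moreover, the weak damping of the relaxation oscillations limits how fast an identical slave can follow its master. For the constants of [4] we show below that this rate is at most 1.7–4.3 ns⁻¹, depending on the bias.

In this work we keep the rate equations and the bias encoding of [4], and change the slave's constants, the coupling and the readout. We prove synchronization from every initial state of the slave (Theorem 1). Our main result (Theorem 2) is that the cell finds the sign of any integer-weighted sum of input bits, of magnitude at most $M$, in the time

$$T=\frac{2+\ln(6M+6)}{\mu},$$

where $\mu$ is a constant of the slave alone. The three gates of [4] are then obtained simultaneously. We also show that a suitable slave exists for every master of the type used in [4], that our hypotheses admit chaos, and that the speed has the best possible scaling.

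Several ingredients are known: open-loop optoelectronic receivers [11], the logarithmic form of the rate equations [12], their inversion to shape a drive current [13], and the compensation of a mismatch by the coupling [14]. The preservation of an order by overdamped second-order dynamics is known for mechanical systems [15]. We find such an order for the laser and use it to bound the synchronization error on both sides, uniformly in the waveform.

## II. SYSTEM MODEL

The master ($i=1$) and the slave ($i=2$) obey

$$\dot S_i=(\Gamma_i g_i-\gamma_{ci})S_i,\qquad \dot N_i=I_i+C_i-\gamma_sN_i-g_iS_i, \tag{1}$$

$$g_i=\gamma_{ci}/\Gamma_i+g_{ni}(N_i-N_{0i})+g_{pi}(S_i-S_{0i}). \tag{2}$$

Here $S_i>0$ and $N_i$ are the photon and carrier densities, with reference values $S_{0i}$ and $N_{0i}$. The confinement factor is $\Gamma_i$, and $\gamma_{ci}>\gamma_s>0$ are the cavity and carrier decay rates. The differential gain is $g_{ni}>0$, and $g_{pi}<0$ describes gain compression. A photocurrent $C_i$ is added to the bias $I_i$. For the master,

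$$C_1=\gamma_{c1}\sum_j k_jS_1(t-\tau_j(t)),\qquad k_j\ge0,\quad \tau_j(t)\ge\tau_{\min}>0. \tag{3}$$

Two constant delays give the master of [4]. Our theorems allow any piecewise continuous $C_1\ge0$, so the feedback may also be nonlinear.

Put $x_i=\ln S_i$ and

$$G_i=\Gamma_ig_{ni},\quad p_i=-\Gamma_ig_{pi},\quad b_i=g_{ni}+p_i,\quad c_i=\gamma_{ci}g_{ni}+\gamma_sp_i,\quad \mu_i=c_i/b_i .$$

Then $\gamma_s<\mu_i<\gamma_{ci}$. Equations (1–2) give $\dot x_i=G_i(N_i-N_{0i})-p_i(S_i-S_{0i})$ and $\Gamma_ig_iS_i=\dot S_i+\gamma_{ci}S_i$. Differentiating the first relation and eliminating $N_i$, we obtain exactly

$$\ddot x_i+\gamma_s\dot x_i+b_i\dot S_i+c_iS_i=P_i\equiv J_i+G_iC_i . \tag{4}$$

We call $P_i$ the pump. The quantity $J_i=G_i(I_i-\gamma_sN_{0i})+\gamma_sp_iS_{0i}$ is the scaled bias above threshold. By (4), $|\dot x_i+\mu_i|$ grows at a rate of at most $|P_i|+\gamma_s\mu_i$, so solutions exist for all $t\ge0$. From now on $b,c,\mu$ without an index refer to the slave.

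The slave has no feedback of its own. We drive it with

$$G_2C_2=G_1C_1+(b-b_1)\dot S_1+(c-c_1)S_1+\big[\zeta+\dot f+\mu f\big]. \tag{5}$$

Thus it receives a copy of the master's feedback current, a differentiated photocurrent and a direct photocurrent. The last two are absent for identical lasers. The coupling is one-way, so a common time of flight only shifts the slave's time axis.

The bracket in (5) represents noise and imperfect compensation. We take $\zeta$ piecewise continuous and $f$ continuous and piecewise smooth. No bound on $\dot f$ will be needed, so fast noise may pass through the differentiator. When the bracket vanishes and $J_2=J_1$, Eqs. (4–5) admit the synchronous solution $S_2=S_1$.

The inputs $L_1,\dots,L_n\in\{0,1\}$ and the control $A$ are applied as

$$J_1=J_a+\Delta\sum_jq_jL_j,\qquad J_2=J_a+\Delta A,\qquad m=A-\sum_jq_jL_j . \tag{6}$$

Here $\Delta>0$ is the bias step, and $A$ and the weights $q_j$ are integers. Inputs, weights and control may all change at the start of each clock period, subject to $|m|\le M$.

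The readout is the synchronization error $e_S=S_2-S_1$, averaged over the last part $[t_1,t_2]$ of the period:

$$E=\frac{\mu c}{2\Delta}\int_{t_1}^{t_2}e_S\,dt,\qquad t_2-t_1=\frac2\mu . \tag{7}$$

The output is $Q=+1$ if $E>1/3$, $Q=-1$ if $E<-1/3$, and $Q=0$ otherwise. The cell works correctly if $Q=\operatorname{sgn}m$.

## III. ANALYTICAL RESULTS AND DISCUSSIONS

First we derive the error dynamics. Let $\nu=\mu-\gamma_s\in(0,\mu)$ and

$$u=\ln(S_2/S_1),\qquad w=\dot u-\nu u+be_S-f,\qquad \beta(t)=be_S/u,$$

with $\beta=bS_1$ when $u=0$. Equations (4–6) give

$$\ddot u+\gamma_s\dot u+b\dot e_S+ce_S=D+\dot f+\mu f,\qquad D=m\Delta+\zeta .$$

Equivalently,

$$\dot u=w-(\beta-\nu)u+f,\qquad \dot w=-\mu w-\mu\nu u+D . \tag{8}$$

The combination $y=w+\mu u$ satisfies

$$\dot y=D+\mu f-ce_S,\qquad ce_S=\mu\beta u . \tag{9}$$

Nothing has been linearized, since the nonlinearity is contained in $\beta(t)$. With $f=0$, the same equations compare any two solutions of the slave's Eq. (4) whose pumps differ by $D$.

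By the mean value theorem, $\beta$ lies between $bS_1$ and $bS_2$. Hence $\beta\ge4\mu$ whenever both intensities are at least

$$S_c=4\mu/b=4\mu^2/c .$$

For $\gamma_s\ll\mu$, this is the intensity at which the relaxation oscillations are critically damped.

**Lemma 1.** *Let $f=0$ and $D\ge0$.*

*(i) If $\beta(t)\ge4\mu$, the cone $w\ge\mu u\ge0$ is forward invariant under (8).*

*(ii) For the lasers, the same holds if only $S_1(t)\ge S_c$ is assumed.*

*(iii) A laser with the slave's constants, started from a steady state with $S\ge S_c$ and pumped with $P(t)\ge4\mu^2$, keeps $S\ge S_c$.*

*Proof.* With $v=w-\mu u$, Eq. (8) reads

$$\dot u=v-(\beta-\nu-\mu)u,\qquad \dot v=-2\mu v+\mu(\beta-2\mu-2\nu)u+D .$$

The off-diagonal coefficients and the forcing are nonnegative. The quadrant $u,v\ge0$ is therefore invariant, which proves (i).

For (ii), modify $e_S=S_1(e^u-1)$ by replacing $e^u-1$ with $u$ when $u<0$. The modified system has $\beta\ge4\mu$. Its solution stays in the cone by (i), and so also solves the original system.

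For (iii), apply (ii) with the constant solution $S_c$ in place of $S_1$. Initially $u\ge0$ and $\dot u=0$, so $w=(\beta-\nu)u\ge\mu u$. ∎

**Theorem 1.** *Let $D=f=0$ and $S_1(t)\ge S_c$. Then $u$ and $w$ are $O(e^{-\mu t})$ for every initial state of the slave.*

*Proof.* For $V=\mu\nu u^2+w^2$ we have

$$\dot V=-2\mu\nu(\beta-\nu)u^2-2\mu w^2,$$

which is at most $-2\mu V$ when $\beta\ge2\mu$. It suffices to show that $\beta\ge2\mu$ eventually.

If $u$ reaches zero from below, then $w=\dot u\ge0$ at that moment, and $u\ge0$ afterwards by Lemma 1(ii). So either $u\ge0$ eventually or $u<0$ eventually. In the first case $\beta\ge4\mu$.

In the second case $e_S<0$, and

$$\dot y=c|e_S|,\qquad \dot u=-\gamma_su+y+b|e_S|\ge y .$$

If the increasing function $y$ became positive, $u$ would reach zero. Thus $y$ has a finite limit $y_\infty$, and $|e_S|$ is integrable. The equation for $u$ then gives $u\to y_\infty/\gamma_s$. This limit is zero, because $|e_S|\ge S_c(1-e^u)$ is integrable. Hence $\beta\ge4\mu e^u\ge2\mu$ eventually. ∎

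A gate also needs finite-time estimates that hold for every waveform. Let $(U,W)(t,s)$ solve (8) with $D=f=0$ and the value $(0,1)$ at $t=s$. Put

$$Y=W+\mu U,\qquad Z(t)=\int_{-\infty}^tY(t,s)\,ds .$$

**Lemma 2.** *If $\beta\ge4\mu$, then for $r=t-s\ge0$*

$$0\le U\le\bar U(r)=\frac{e^{-\mu r}-e^{-3\mu r}}{2\mu},\qquad 0\le Y\le\frac32e^{-\mu r},\qquad \frac{2}{3\mu}\le Z\le\frac{4}{3\mu}. \tag{10}$$

*Proof.* Lemma 1(i) gives $U,W\ge0$. Hence $\dot W\le-\mu W$ and $\dot U\le W-3\mu U$. It follows that $W\le e^{-\mu r}$ and $U\le\bar U$. Since $\int_0^\infty\bar U\,dr=1/(3\mu^2)$, all the upper bounds follow.

The second equation of (8) also gives

$$Y\ge W\ge e^{-\mu r}-\mu^2\int_0^re^{-\mu(r-r')}\bar U(r')\,dr' .$$

Integrating over $r\ge0$ yields $Z\ge1/\mu-1/(3\mu)$. ∎

Now we come to the main result.

**Theorem 2.** *Let the clock period and the disturbances satisfy*

$$T\ge\frac{2+\ln(6M+6)}{\mu},\qquad |\zeta|\le\frac{\Delta}{20},\qquad \mu|f|\le\frac{\Delta}{20}. \tag{11}$$

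*Assume one of the following.*

*(a) The cell starts with $u=w=0$, and $S_1(t)\ge S_{\min}$, where*

$$cS_{\min}\ge4\mu^2e^{u_*},\qquad u_*=\frac{(M+1)\Delta}{3\mu^2}. \tag{12}$$

*(b) The lasers are identical, $f=0$, both pumps are at least $4\mu^2$, and both lasers start from the same steady state with $S\ge S_c$.*

*Then in every clock period, for every sequence of inputs and settings,*

$$|E|\le\frac7{24}\quad\text{if }m=0,\qquad E\operatorname{sgn}m\ge\frac9{24}\quad\text{if }m\ne0 . \tag{13}$$

*Thus $Q=\operatorname{sgn}m$, even with a readout error smaller than $1/24$. From any other initial state of the slave, $Q=\operatorname{sgn}m$ in all but finitely many periods.*

*Proof.* Consider a time interval starting at $0$ on which both intensities are at least $S_c$. Fix $\beta(t)$ along the actual solution, and set $\beta=4\mu$ and $m=\zeta=0$ for $t<0$. Equation (8) is then linear. Its solution is the sum of a response to $D$ and a response to $f$, both starting from zero. By (10),

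$$u_D(t)=\int_{-\infty}^tU(t,s)D(s)\,ds,\qquad |u_D|\le\frac{(M+1/20)\Delta}{3\mu^2}. \tag{14}$$

For the response to $f$, Eq. (8) gives $\|w_f\|\le\mu\|u_f\|$ and $3\mu\|u_f\|\le\|w_f\|+\|f\|$ in the supremum norm. Therefore

$$\|u_f\|\le\frac{\|f\|}{2\mu},\qquad \|y_f\|\le\|f\| . \tag{15}$$

We check next that the intensities never fall below $S_c$. In case (b) this is Lemma 1(iii). In case (a), Eq. (12) ensures it as long as $|u|\le u_*$. During that time (14–15) give $|u|\le(M+1/8)\Delta/(3\mu^2)<u_*$. So $|u|$ never reaches $u_*$.

Now we evaluate (7), using $ce_S=\mu\beta u$. Since $\mu\beta U=-\partial_tY$, the response to $D$ contributes

$$E_D=\int_{-\infty}^{t_2}\psi(s)\frac{D(s)}{\Delta}\,ds,\qquad \psi(s)=\frac\mu2\Big[Y\big(\max(s,t_1),s\big)-Y(t_2,s)\Big]\ge0 .$$

By (10), the total weight is

$$\int_{-\infty}^{t_2}\psi\,ds=1+\frac\mu2\big[Z(t_1)-Z(t_2)\big]\in\Big[\frac23,\frac43\Big].$$

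The present period begins at $t_0=t_2-T$. By (10–11), all earlier periods together have weight

$$\int_{-\infty}^{t_0}\psi\,ds\le\frac34e^{-\mu(t_1-t_0)}\le\frac1{8(M+1)} .$$

If the present $m$ is zero, it follows that $|\int\psi(s)m(s)\,ds|\le1/8$. If the present $m$ is at least $1$, then

$$\int\psi(s)m(s)\,ds\ge\frac23-\frac1{8(M+1)}-\frac{M}{8(M+1)}=\frac{13}{24}.$$

The case $m\le-1$ is symmetric.

The noise $\zeta$ changes $E$ by at most $(4/3)/20=1/15$. By (9) and (15), the response to $f$ changes it by at most

$$\frac{\mu}{2\Delta}\big(2\|f\|+2\|y_f\|\big)\le\frac1{10}.$$

These two errors sum to $1/6$, which proves (13).

Finally, compare a slave with any other initial state to the one just studied. They have the same pump, and the latter stays above $S_c$. By Theorem 1, the variable $y$ of this pair tends to zero. By (9), their readouts differ by $\mu|y(t_1)-y(t_2)|/(2\Delta)$, which also tends to zero. ∎

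No upper bound on the pulse heights was used. Case (a) needs only a lower bound on the master's intensity, and such a bound always exists.

**Lemma 3.** *Let $P_1(t)\ge J_->0$. Put $z=\dot x_1$, $\chi=c_1S_1/J_-$ and*

$$H=\tfrac12z^2+J_-(\chi-1-\ln\chi),\qquad H_0=\max\{H(0),\tfrac12\mu_1^2\}.$$

*Then $S_1(t)\ge(J_-/c_1)\exp(-1-H_0/J_-)$ for all $t\ge0$.*

*Proof.* Equation (4) reads $\dot z=P_1-\gamma_sz-b_1S_1(z+\mu_1)$. Thus $\dot z\ge J_-$ for $z\le-\mu_1$, and $z\ge\min\{z(0),-\mu_1\}$ at all times.

Take a maximal interval on which $\chi<1$. There $\dot z>0$ whenever $z=0$, so the intensity cannot fall again once it has started to rise. A fall in this interval begins either at $t=0$ or at $\chi=1$ with $z\le0$. In both cases $H\le H_0$. During the fall,

$$\dot H=z(P_1-J_-)-(\gamma_s+b_1S_1)z^2\le0 .$$

Hence $-1-\ln\chi\le H_0/J_-$ throughout the interval. ∎

**Corollary.** *Take any master (1–3), with any initial state and with $J_1\ge J_->0$ for all inputs. For every $T>0$ and every $M$ there is a slave for which Theorem 2(a) applies. The same slave serves for all delays, feedback rates and input streams.*

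*Proof.* Take $S_{\min}$ from Lemma 3. Choose $\mu>\gamma_s$ to satisfy the first inequality of (11), choose $c$ to satisfy (12), and put $b=c/\mu$. These values are realized by any $\gamma_{c2}>\mu$ together with

$$g_{n2}=b\,\frac{\mu-\gamma_s}{\gamma_{c2}-\gamma_s},\qquad p_2=b\,\frac{\gamma_{c2}-\mu}{\gamma_{c2}-\gamma_s}. \qquad ∎$$

The Corollary includes the chaotic master of [4]. Choosing also $b\ge b_1$ and $\mu\ge\mu_1$ avoids reverse currents. Indeed, $z\ge-\mu_1$ after a finite transient, and then the two compensation terms in (5) sum to at least $b(\mu-\mu_1)S_1\ge0$.

Next we discuss the gates. The output $Q\le0$ is the threshold function $\sum q_jL_j\ge A$. The output $Q=0$ is the exact-threshold function $\sum q_jL_j=A$.

For $q=(1,1)$ and $A=1$, the outputs $Q=+1,0,-1$ are NOR, XOR and AND respectively. A single setting therefore gives all three gates of [4], and hence a half adder. Now add the settings $q=(1,-1),(1,0),(0,1)$ with $A=0$, and choose which values of $Q$ are read as 1. This gives all 16 two-input functions with $M=1$.

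A full adder takes two periods. The first finds the carry $L_4$ from $L_1+L_2+L_3\ge2$, and the second finds the sum from $L_1+L_2+L_3-2L_4=1$. More generally, Theorem 2 allows the inputs to depend on earlier outputs. One cell with stored outputs therefore evaluates any threshold circuit [16], and so any Boolean function, without accumulating errors. Table I gives examples of single-period gates.

TABLE I. Settings and guaranteed clock periods from Eq. (11), rounded up, for $\mu=100$ ns⁻¹.

| Function | Weights | $A$ | $M$ | $T$ |
|---|---|---|---|---|
| NOR, XOR and AND together | $(1,1)$ | 1 | 1 | 45 ps |
| XNOR | $(1,-1)$ | 0 | 1 | 45 ps |
| Majority of 15 bits | all 1 | 8 | 8 | 60 ps |
| Comparison ($<,=,>$) of two 4-bit words | $\pm1,\pm2,\pm4,\pm8$ | 0 | 15 | 66 ps |

In case (b) the master is itself overdamped, so one may ask whether it can still be chaotic. It can be driven by the photocurrent of a separate chaotic laser, since $C_1\ge0$ is arbitrary. It can also generate chaos through its own feedback. To show this we use a variable delay that reduces the dynamics nearly to a map, an idea related to laminar chaos [17].

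Let $4\mu^2\le J_-\le J_1(t)\le J_+$, and fix $\epsilon,\ell>0$. For $h>\ell$, write $\sigma_k=cS_1(kh)$. For $kh+\ell\le t<(k+1)h+\ell$ take

$$G_1C_1=F_0\sin^2\frac{\pi(\sigma_k-J_+-\epsilon)}{2\epsilon},\qquad F_0=J_+-J_-+5\epsilon .$$

This is an interferometric nonlinearity with a sawtooth delay. Define the disjoint intervals $B_0=[J_++\epsilon,J_++2\epsilon]$ and $B_1=[J_++3\epsilon,J_++4\epsilon]$.

**Proposition.** *For large $h$, for every input stream and every binary sequence $(i_k)$, this master has a trajectory with $\sigma_k\in B_{i_k}$ for all $k\ge0$.*

*Proof.* For $t\le0$ let the master be in the steady state with pump $\sigma_0\in B_{i_0}$. By Lemma 1(iii) it stays above $S_c$, and its pump always lies in $[J_-,J_++F_0]$.

If $\sigma_k$ is the left end of $B_0$ or $B_1$, then $P_1\le J_+$ during the time $h-\ell$ before the next sample. Compare the master with the steady state of pump $J_+$. The integral in (14) and the bound (10) give

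$$\ln(\sigma_{k+1}/J_+)\le\delta\equiv F_0e^{-\mu(h-\ell)}/(2\mu^2).$$

If $\sigma_k$ is a right end, the same argument gives $\ln[\sigma_{k+1}/(J_++5\epsilon)]\ge-\delta$. For large $h$, these two values of $\sigma_{k+1}$ lie below $B_0$ and above $B_1$.

Each $\sigma_k$ depends continuously on $\sigma_0$. So a closed interval of initial values that $\sigma_k$ maps onto $B_{i_k}$ contains a closed subinterval that $\sigma_{k+1}$ maps onto $B_{i_{k+1}}$. These nested intervals have a common point. ∎

The master thus has horseshoe chaos, with $2^k$ distinguishable histories over $k$ samples. The gate is correct on all of them, whether or not they form an attractor.

Finally we discuss the limits on speed. Consider a slave identical to the master, as in [4]. Over a time shorter than its feedback delays, its pump does not respond to a perturbation of its present state. The flow (4) in the plane $(x,\dot x)$ has divergence $-(\gamma_s+b_1S)$. By Liouville's formula, in any fixed Euclidean norm some small synchronization error retains at least the fraction

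$$\exp\Big[-\frac12\int(\gamma_s+b_1S_1)\,dt\Big]$$

of its size. For bounded motion with constant bias and delays, averaging (4) gives $\langle S_1\rangle=J_1/(c_1-G_1\gamma_{c1}\sum k_j)$.

We insert the constants of [4], with the threshold gain and the sign of $g_p$ as in (2). They are $\gamma_c^{-1}=2$ ps, $\gamma_s^{-1}=2$ ns, $\Gamma=0.3$, $g_n=-g_p=10^4$ s⁻¹, $N_0=1.7\times10^8$, $S_0=5\times10^6$ and $\sum k_j=0.95$. The mean rate $(\gamma_s+b_1\langle S_1\rangle)/2$ is then 1.7 ns⁻¹ at $I_1=3.4\times10^{17}$ s⁻¹, and 4.3 ns⁻¹ at 2.4 times this bias. Theorems 1 and 2 replace this ceiling with the guaranteed rate $\mu$.

A second limit applies to every cell that observes the master through detectors of relative error $\theta$. Let the master be in a steady state, and let $J_1$ jump by $\pm\Delta$ at $t=0$. For $t<\tau_{\min}$, the quantity $X=\ln[S_1(t)/S_1(0)]$ obeys

$$\ddot X+(\gamma_s+b_1S_1)\dot X+c_1S_1(0)(e^X-1)=\pm\Delta .$$

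Multiplying by $\dot X$ and integrating gives $\dot X^2\le2\Delta|X|$, so $|X|\le\Delta t^2/2$. While $|X|\le\ln(1+\theta)$, the detectors may give the same record with and without the jump. A cell that is correct in this state must therefore have

$$T\ge\min\Big\{\tau_{\min},\sqrt{2\ln(1+\theta)/\Delta}\Big\}. \tag{16}$$

Our cell attains this scaling. Fix $M$, $\Delta$ and a master (1–3) with $S_{\min}\le S_1\le\rho S_{\min}$. A piecewise smooth, continuous detection error $\eta$ with $|\eta|\le\theta S_1$ enters (5) as

$$f=(b-b_1)\eta,\qquad \zeta=(\mu b_1-c_1)\eta+O(\theta).$$

Choose $cS_{\min}=5\mu^2=\Delta/(60\rho\theta)$. For small $\theta$ we have $e^{u_*}\le5/4$, so (12) holds. Also $b>b_1$, $\mu|f|\le\Delta/60$ and $\zeta=O(\theta^{1/2})$. The error in reading $E$ is at most $(1+5/4)/60<1/24$. Theorem 2 therefore applies with

$$T=\big[2+\ln(6M+6)\big]\sqrt{300\rho\theta/\Delta}.$$

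This matches (16) up to a factor independent of $\theta$ and $\Delta$.

In device terms, the slave's damping $K$-factor is $4\pi^2/\mu$, and its undamped resonance frequency is $\sqrt{cS}/2\pi$. Table I thus requires $K\approx0.39$ ns and a resonance frequency of at least 32 GHz. It gives a two-input clock rate of 22 GHz, against the estimate of 1–5 GHz in [4]. The values $K\approx0.79$ ns and 16 GHz give 11 GHz.

These figures are consequences of the model (1–2), and we report no simulation or experiment. The accuracy of the gain law (2) under strong compression and the bandwidth of the electronics must be checked for each device. A weakly damped master with deep pulses has a very small $S_{\min}$, and the slave required by the Corollary may then be impractical. Case (b) avoids this difficulty, because the bias alone keeps both lasers overdamped.

## IV. CONCLUSIONS

We have proved that an overdamped slave laser, driven through the coupling (5), synchronizes from every initial state to a master with any number of variable optoelectronic delays. Its averaged synchronization error reproduces the sign of the bias mismatch in every clock period, for all input streams and with explicit noise margins. This extends synchronization-based laser logic from simulated two-input gates to provably correct multi-input threshold and exact-threshold gates. The clock period is set by the slave, grows logarithmically with the total input weight, and has the optimal square-root dependence on the detector resolution.
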